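# Calculable Supersymmetry Breaking with Three Composite Generations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a model in which a single gauge group breaks supersymmetry dynamically and produces all three generations of quarks and leptons as composite states. Every preon carries electroweak charge. Earlier models of this kind either assumed the signs of the scalar masses or kept the third generation elementary. Here the quarks are the dual quarks of an $SU(7)$ theory with ten flavors, and the leptons are its mesons. We obtain the leading squark and slepton masses in closed form and show that their squares are positive. The fermion mass matrices can take their observed values, including the top mass. A GIM mechanism operates in the quark sector, and there are no light charged exotics. The bound on the gluino mass places supersymmetry breaking well above the weak scale.

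## 1 Introduction

Luty [1] proposed that supersymmetry can be broken in the observable sector if the quarks are composite. Squark masses then come from the compositeness dynamics, which avoids the light squark of the Dimopoulos–Georgi theorem [2]. He illustrated this with a three-generation model based on Ref. [3], and noted four defects:

- Supersymmetry is broken by an O'Raifeartaigh sector added by hand.
- The signs of the scalar masses must be assumed.
- The charged lepton masses are proportional to the up-type quark masses.
- The interactions that remove the light flavored higgsinos spoil the GIM mechanism.

The idea developed into single-sector supersymmetry breaking [4, 5], where the breaking is dynamical and occurs at a higher scale. The metastable vacua of Ref. [6] then made the scalar masses calculable [7, 8, 9]. These models have at most two composite generations. Their Yukawa couplings come from higher-dimension operators, so the top quark has to be elementary. This loses the three-generation flavor symmetry, and the heavy composite scalars push the stop masses squared toward negative values [5, 8].

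In this paper we obtain three composite generations and calculability together. We give an explicit model with the following properties.

1. All quarks and leptons are composites of the group that breaks supersymmetry. The elementary admixture is negligible for quarks and is a minority component for leptons.
2. Supersymmetry is broken dynamically, in a locally stable vacuum that preserves color and electric charge.
3. All squark and slepton mass matrices are calculable and positive definite. At leading order the slepton masses are $\sqrt3$ times the corresponding squark masses.
4. The quark and charged lepton mass matrices are independent and can be realistic.
5. Quark flavor violation obeys a GIM mechanism, up to small effects of the lepton Yukawa couplings. The flavored higgsinos are heavy.
6. The Higgs mass squared is driven negative while the stop masses squared stay positive.

To our knowledge this is the first calculable model of its kind. Our dynamical input is Seiberg duality. The expansion parameter is the inverse logarithm of the ratio of the compositeness scale to the leptoquark mass.

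We do not recover one feature of Ref. [1], which is supersymmetry breaking near the weak scale. As in Refs. [4, 5, 7, 8, 9], gaugino masses carry a loop factor. Present bounds then put the breaking scale above about $10^3$ TeV, and the weak scale must be tuned.

## 2 Effective Field Theory Analysis

We first identify what the low-energy theory must contain in order to give positive scalar masses, a heavy top quark and a GIM mechanism.

### 2.1 Superpartner Masses

Consider light composites $A$ and $A'$ coupled to heavy composites $\phi_a,\tilde\phi_a$ by

$$W=\tilde\phi\,\mathcal M\,\phi+T\,(h_T\tilde\phi_1\phi_1-F)+h\,AA'\tilde\phi_1 . \tag{2.1}$$

Any expectation value of $T$ is included in $\mathcal M_{11}$. The scalars $\phi_1$ and $\tilde\phi_1^*$ mix through a mass-squared term $b=h_TF$. The scalar $A$ is massless at tree level.

In a constant background $A$, the field $A'$ adds a column to the mass matrix, which becomes $\mathcal M_A=(\mathcal M,\;hA\,e_1)$. The scalars $(\phi,A')$ have mass matrix $\mathcal M_A^\dagger\mathcal M_A$, and the scalars $\tilde\phi^*$ have $\mathcal M_A\mathcal M_A^\dagger$. The fermion determinant cancels the scalar determinant at $b=0$. Since $b$ connects a single pair of fields, the one-loop potential is

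$$V_1=\int\!\frac{d^4p}{(2\pi)^4}\,\ln\big(1-b^2G\tilde G\big), \tag{2.2}$$

where

$$G=\big[(p^2+\mathcal M_A^\dagger\mathcal M_A)^{-1}\big]_{11},\qquad \tilde G=\big[(p^2+\mathcal M_A\mathcal M_A^\dagger)^{-1}\big]_{11}.$$

To expand in $A$, we use

$$\mathcal M_A\mathcal M_A^\dagger=\mathcal M\mathcal M^\dagger+|hA|^2e_1e_1^T,$$

$$p^2(p^2+\mathcal M_A^\dagger\mathcal M_A)^{-1}=1-\mathcal M_A^\dagger(p^2+\mathcal M_A\mathcal M_A^\dagger)^{-1}\mathcal M_A .$$

These give $\delta\tilde G=-|hA|^2\tilde G^2$ and $\delta G=|hA|^2|J|^2/p^2$, where

$$J=\big[(p^2+\mathcal M\mathcal M^\dagger)^{-1}\mathcal M\big]_{11}$$

is the chirality-flipping propagator. Therefore

$$m_A^2=|h|^2b^2\int\!\frac{d^4p}{(2\pi)^4}\,\frac{\tilde G\,\big(G\tilde G-|J|^2/p^2\big)}{1-b^2G\tilde G}, \tag{2.3}$$

with all propagators evaluated at $A=0$. In a vacuum without tachyons the denominator is positive, so only $J$ can make $m_A^2$ negative.

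Two cases matter here. In both we write $x=b/M^2<1$.

If $\phi_1$ and $\tilde\phi_1$ pair with each other with mass $M$, then $G=\tilde G=J/M=1/(p^2+M^2)$, and

$$m_A^2=\frac{|h|^2M^2}{16\pi^2}\big[x\,\mathrm{artanh}\,x+\ln(1-x^2)\big]=-\frac{|h|^2M^2}{96\pi^2}\,x^4+\cdots . \tag{2.4}$$

This is the known negative result [10]. The leptoquarks of Ref. [1] have a mass of this type.

If instead each of them pairs with a different field, so that $\mathcal M=\begin{pmatrix}0&M\\M&0\end{pmatrix}$, then $G$ and $\tilde G$ are unchanged and $J=0$. We find

$$m_A^2=\frac{|h|^2M^2}{16\pi^2}\,f(x),$$

$$f(x)=x\,\mathrm{artanh}\,x+\tfrac12\ln(1-x^2)=\sum_{k\ge1}\frac{x^{2k}}{2k(2k-1)}>0 . \tag{2.5}$$

If $A'$ has a Dirac mass $m'$ with another field, the integrand acquires a factor $p^2/(p^2+m'^2)$ and remains positive.

Positivity of this kind is familiar for pseudo-moduli in models with $R$ charges 0 and 2 [6, 11]. What we need is a theory that supplies the coupling (2.1) for every quark and lepton.

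### 2.2 Quark Masses

The superpotential of a Seiberg dual couples a meson to two dual quarks. An unsuppressed top Yukawa coupling therefore arises if the quarks are dual quarks and the Higgs field has a meson component [12]. With three generations there are nine up-type Higgs mesons $\Phi_U$.

We pair these with nine elementary fields $\bar\Phi_U$ and add one flavor-singlet doublet $H_U$:

$$W=h\,Q\Phi_U\bar U+m_\Phi\,\mathrm{tr}\,\bar\Phi_U\big(\Phi_U-r_UH_U\big). \tag{2.6}$$

Here $r_U$ is an arbitrary $3\times3$ matrix. Integrating out $\bar\Phi_U$ sets $\Phi_U=r_UH_U$, and exactly one doublet stays light. Its kinetic term is multiplied by $1+\mathrm{tr}\,r_U^\dagger r_U$, so

$$y_U=\frac{h\,r_U}{\sqrt{1+\mathrm{tr}\,r_U^\dagger r_U}} . \tag{2.7}$$

Any matrix with $\mathrm{tr}\,y_U^\dagger y_U<h^2$ is obtained by choosing $r_U=y_U/(h^2-\mathrm{tr}\,y_U^\dagger y_U)^{1/2}$. The down sector works in the same way.

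### 2.3 Flavor-changing Neutral Currents

The group $G_F=SU(3)_Q\times SU(3)_U\times SU(3)_D$ is broken in Eq. (2.6) only by $m_\Phi r_U$, which is a mass term. This soft breaking requires no flavor-violating counterterms for the dimensionless couplings.

Every flavor-violating operator is then built from $r_U$ and $r_D$. By Eq. (2.7), these are proportional to the Yukawa matrices. This is the GIM mechanism of Refs. [1, 13]. It is compatible with heavy flavored higgsinos, because their mass $m_\Phi$ is flavor symmetric.

## 3 A Model with Three Composite Generations

### 3.1 Field Content

The gauge group is $SU(7)_H\times SU(3)'\times SU(2)_W\times U(1)_Y$, with electric charge $T_3+Y$. The preons are as follows.

| Preon | $SU(7)_H$ | $SU(3)'$ | $SU(2)_W$ | $Y$ | $G_F$ |
|---|---|---|---|---|---|
| $P_Q$ | $7$ | $1$ | $2$ | $-1/14$ | $(\bar3,1,1)$ |
| $P_C$ | $7$ | $3$ | $1$ | $2/21$ | $1$ |
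| $P_\ell$ | $7$ | $1$ | $1$ | $3/7$ | $1$ |
| $\bar P_U$ | $\bar7$ | $1$ | $1$ | $4/7$ | $(1,3,1)$ |
| $\bar P_D$ | $\bar7$ | $1$ | $1$ | $-3/7$ | $(1,1,3)$ |
| $\bar P_C$ | $\bar7$ | $\bar3$ | $1$ | $-2/21$ | $1$ |
| $\bar P_\ell$ | $\bar7$ | $1$ | $1$ | $-3/7$ | $1$ |

This is the preon pattern of Refs. [1, 3] with one more flavor, one fewer hypercolor, and new hypercharges.

Seiberg duality [14] states the following for $SU(N)$ with $N_f$ flavors and $N+2\le N_f<3N/2$. Below the strong scale $\Lambda$, the theory is an infrared-free $SU(N_f-N)$ gauge theory. It contains $N_f$ flavors of dual quarks $\psi,\bar\psi$ and mesons $\Sigma=P\bar P/\Lambda$. The superpotential is $h\,\psi\Sigma\bar\psi$, and the Kähler potential is smooth at the origin. Baryons are matched as $P^N\sim\psi^{N_f-N}$.

We have $N=7$ and $N_f=10$, so the dual group is $\widetilde{SU}(3)$, with coupling $\tilde g$. Baryon matching fixes any anomaly-free charge $c$ of a dual quark:

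$$c(\psi^a)=-c(P_a)+\tfrac13\sum_bc(P_b), \tag{3.1}$$

and likewise for $\bar\psi$. The hypercharge sums are $2/7$ for $P$ and $-2/7$ for $\bar P$. The dual quarks are therefore

$$\psi=\big(Q_{1/6},\ \chi_0,\ X_{-1/3}\big),\qquad \bar\psi=\big(\bar U_{-2/3},\ \bar D_{1/3},\ \bar\chi_0,\ \bar X_{1/3}\big).$$

The fields $\chi,\bar\chi$ are bifundamentals of $\widetilde{SU}(3)\times SU(3)'$. With rows and columns in the order of the table, the mesons are

$$\Sigma=\begin{pmatrix}(\Phi_U)_{1/2}&(\Phi_D)_{-1/2}&q'_{-1/6}&L_{-1/2}\\ u'_{2/3}&d'_{-1/3}&C_0&Z_{-1/3}\\ \bar E_{1}&\bar N_0&\bar Z_{1/3}&T_0\end{pmatrix}. \tag{3.2}$$

We find three generations of quarks $Q,\bar U,\bar D$ and leptons $L,\bar E,\bar N$. In Ref. [1] the leptons were baryons and the quarks were mesons, so the dynamical Yukawa couplings went to the leptons. Here the roles are reversed.

The fields neutral under $SU(7)_H$ are:

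- $q,\bar u,\bar d,\bar\Phi_U,\bar\Phi_D,N$, conjugate to the mesons $q',u',d',\Phi_U,\Phi_D,\bar N$;
- $l,e$, with the charges of $L,\bar E$, together with their conjugates $l^c,e^c$;
- two flavor-singlet pairs of Higgs doublets, $H_U,H_D$ and $H',\bar H'$.

The only gauge anomalies that do not cancel separately among the preons and among these fields are $SU(2)_W^2U(1)_Y$ and $U(1)_Y^3$. The preons contribute $-3/2$ and $9/4$, while $q,\bar u,\bar d$ contribute $3/2$ and $-9/4$. There are 58 weak doublets, so there is no global anomaly.

The superpotential is $W_0+W_F+W_R$, where

$$\begin{aligned}W_0={}&-m_CP_C\bar P_C-m_\ell P_\ell\bar P_\ell+\lambda_NNP_\ell\bar P_D\\&+\lambda\big(qP_Q\bar P_C+\bar uP_C\bar P_U+\bar dP_C\bar P_D+\bar\Phi_UP_Q\bar P_U+\bar\Phi_DP_Q\bar P_D\big)\\&+l^c\big(m_Vl-\lambda_VP_Q\bar P_\ell\big)+e^c\big(m_Ve-\lambda_VP_\ell\bar P_U\big),\end{aligned} \tag{3.3}$$

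$$W_F=-\lambda\Lambda\big[H_U\,\mathrm{tr}(r_U\bar\Phi_U)+H_D\,\mathrm{tr}(r_D\bar\Phi_D)\big]+H_D\,l\,y_0\,e, \tag{3.4}$$

$$\begin{aligned}W_R={}&\frac{m_R}{\Lambda^2}(P_C\bar P_\ell)(P_\ell\bar P_C)+\Big(\mu+\frac{\epsilon}{\Lambda}P_\ell\bar P_\ell\Big)H_UH_D\\&+\Big(\mu'+\frac{\epsilon'}{\Lambda}P_\ell\bar P_\ell\Big)H'\bar H' .\end{aligned} \tag{3.5}$$

Only $W_F$ breaks $G_F$. We use a common $\lambda$ for brevity; the five couplings need not be equal. The superpotential is not the most general one allowed, and its form is protected by non-renormalization.

We take $m_C$ and $m_\ell$ much smaller than $\Lambda$. We take $\lambda\Lambda$ and $m_V$ far above the supersymmetry-breaking scale.

The couplings $\lambda$ pair $q',u',d'$ with $q,\bar u,\bar d$. The light quarks are then the dual quarks, up to an admixture of order $h\langle\chi\rangle/\lambda\Lambda$. The Higgs mesons are treated as in Section 2.2. The fields $l^c,e^c$ set $l=\xi L$ and $e=\xi\bar E$, with $\xi=\lambda_V\Lambda/m_V$. This gives

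$$y_E=s_V^2\,y_0,\qquad s_V^2=\frac{\xi^2}{1+\xi^2}, \tag{3.6}$$

where $s_V^2$ is the elementary fraction of the leptons.

The remaining superpotential is

$$\begin{aligned}W={}&h_C\,\chi C\bar\chi-f_C\,\mathrm{tr}\,C+T(h_TX\bar X-F)+h_Z\,\chi Z\bar X+h_Z'\,X\bar Z\bar\chi\\&+(Qh_QL)\bar X+X(\bar Uh_U\bar E)+X(\bar Dh_D\bar N)+m_NN\bar N\\&+H_UQy_U\bar U+H_DQy_D\bar D+H_DLy_E\bar E\\&+m_RZ\bar Z+(\mu+\epsilon T)H_UH_D+(\mu'+\epsilon'T)H'\bar H',\end{aligned} \tag{3.7}$$

with $f_C=m_C\Lambda$, $F=m_\ell\Lambda$ and $m_N=\lambda_N\Lambda$.

All the $h$ couplings descend from $h$ and are split by running. We treat them as independent, and allow $h_Q,h_U,h_D$ to be any nonsingular matrices. The second line of Eq. (3.7) contains the coupling required in Section 2.1 for every quark and lepton.

### 3.2 Supersymmetry Breaking

We first set $m_R=\epsilon=\epsilon'=0$. A supersymmetric vacuum of Eq. (3.7) would require

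$$h_C\,\chi\bar\chi=f_C\mathbb 1,\qquad \chi\bar X=X\bar\chi=0,\qquad h_TX\bar X=F .$$

The first condition makes $\chi$ and $\bar\chi$ invertible. The second then forces $X=\bar X=0$, which contradicts the third. This is the rank condition of Ref. [6], for four massive flavors and three dual colors. The quark and lepton fields do not enter it.

The potential is stationary, with $V=F^2$, at

$$\chi=v\,e^{\theta}\mathbb 1,\qquad \bar\chi=v\,e^{-\theta}\mathbb 1,\qquad v^2=f_C/h_C . \tag{3.8}$$

Here $T$ and $\theta$ are arbitrary and all other fields vanish. The group $\widetilde{SU}(3)\times SU(3)'$ breaks to its diagonal subgroup, which is ordinary color, with $1/g_3^2=1/\tilde g^2+1/g'^2$. The goldstino is the fermion in $T=P_\ell\bar P_\ell/\Lambda$.

The nine fields in $C$ pair with $\delta\chi+\delta\bar\chi$, and the octet in $\delta\chi-\delta\bar\chi$ is eaten. These multiplets are massive and supersymmetric at tree level.

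The leptoquarks $\phi=(X,Z)$ and $\tilde\phi=(\bar X,\bar Z)$ form three copies of Eq. (2.1), one for each color, with

$$\mathcal M=\begin{pmatrix}w&M_1\\M_2&m_R\end{pmatrix},\qquad w=h_TT,\quad M_1=h_Zve^{\theta},\quad M_2=h_Z've^{-\theta}. \tag{3.9}$$

We define $M^2=|M_1M_2|$, which does not depend on $\theta$, and $b=h_TF$. We assume $x=b/M^2<1$. When all the $h$ couplings are equal, $x=m_\ell/m_C$.

For $m_R=0$ and no quark or lepton background,

$$G^{-1}=p^2+|M_2|^2+\frac{|w|^2p^2}{p^2+|M_1|^2},\qquad \tilde G^{-1}=p^2+|M_1|^2+\frac{|w|^2p^2}{p^2+|M_2|^2}.$$

It follows that

$$(G\tilde G)^{-1}\ \ge\ (p^2+|M_1|^2)(p^2+|M_2|^2)\ \ge\ (p^2+M^2)^2 . \tag{3.10}$$

Equality holds only at $w=0$ and $|M_1|=|M_2|$, and both inequalities open up at quadratic order. The potential is three times Eq. (2.2), so this point is a nondegenerate minimum in $T$ and $\mathrm{Re}\,\theta$. In particular,

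$$m_T^2=\frac{h_T^2\,b^2}{8\pi^2M^2}\qquad(x\ll1). \tag{3.11}$$

The phase $\mathrm{Im}\,\theta$ is a Goldstone boson. The leptoquark scalars have masses squared $M^2$ and $M^2\pm b$, all positive. The only remaining flat directions are the squarks and sleptons.

### 3.3 Superpartner Masses

At the minimum, $\mathcal M$ has the form that leads to Eq. (2.5). A given squark couples to one color of leptoquark, while a slepton couples to all three. For $m_N\ll M$, the mass matrices at the scale $M$ are

$$\begin{aligned}m_Q^2&=h_Qh_Q^\dagger\,m_0^2,& m_U^2&=h_Uh_U^\dagger\,m_0^2,& m_D^2&=h_Dh_D^\dagger\,m_0^2,\\ m_L^2&=3h_Q^\dagger h_Q\,m_0^2,& m_E^2&=3h_U^\dagger h_U\,m_0^2,\end{aligned} \tag{3.12}$$

where

$$m_0^2=\frac{M^2}{16\pi^2}\,f(x)>0 .$$

A finite $m_N$ reduces $m_D^2$ but keeps it positive.

There are no other one-loop terms. The gauge multiplets have supersymmetric masses, and a traceless color $D$ term has no linear effect on $V_1$. The hypercharge $D$ term from leptoquark loops is proportional to $G-\tilde G$, which vanishes. Unknown Kähler terms contribute at order $F^2/\Lambda^2$, and heavy thresholds at order $F^2/(\lambda\Lambda)^2$ or $F^2/m_V^2$. These are negligible.

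All five matrices in Eq. (3.12) are positive definite. Together with Eq. (3.10), this proves that the vacuum is locally stable at leading order. Since $hh^\dagger$ and $h^\dagger h$ have the same eigenvalues, we also find, eigenvalue by eigenvalue,

$$m_L^2=3\,m_Q^2,\qquad m_E^2=3\,m_U^2 . \tag{3.13}$$

These relations do not depend on any coupling.

Gaugino masses require breaking the $R$ symmetry. We use the term $m_R$ of Ref. [15] for the gluino, and the coupling $\epsilon'$ of Ref. [16] for the wino. The minimum found above is nondegenerate, so it survives when these are small. We now compute its displacement for $x\ll1$.

The exchange of $\phi$ and $\tilde\phi$ keeps $|M_1|=|M_2|$. To second order in $w$ and $m_R$,

$$G^{-1}=\tilde G^{-1}=p^2+M^2+\frac{p^2|w|^2-2M^2m_R\,\mathrm{Re}\,w-M^2m_R^2}{p^2+M^2}.$$

We insert this in Eq. (2.2) and use $\int_0^\infty s^k\,ds/(s+1)^4=\frac16,\frac13$ for $k=1,2$. The minimum is at $w=m_R/2$.

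At this point $J\simeq m_R(p^2/2-M^2)/(p^2+M^2)^2$. Equation (2.3) then multiplies every mass squared in Eq. (3.12) by

$$1+\Big(\frac78-\frac38\Big)\frac{m_R^2}{M^2}=1+\frac{m_R^2}{2M^2}. \tag{3.14}$$

The two terms come from $G$ and $J$. The relations (3.13) are unaffected.

Loops of $H',\bar H'$ add $(\epsilon'F)^2\ln|\mu'+\epsilon'T|^2/8\pi^2$ to the potential. Define $\Lambda_2=\epsilon'F/\mu'$. By Eq. (3.11), this term shifts $w/M$ by $(\epsilon'/h_T)^2\,\Lambda_2M/b$. We require this shift to be small, and require $|\Lambda_2|<|\mu'|$ so that $H'$ is not tachyonic. The effect of $\epsilon$ on $T$ is far smaller.

The gaugino masses follow from $F\,\partial_T\ln\det\mathcal M$ [15] and its analog for $H'$:

$$M_{\tilde g}=\frac{\alpha_3}{4\pi}\Lambda_3,\qquad M_{\tilde W}=\frac{\alpha_2}{4\pi}\Lambda_2,\qquad M_{\tilde B}=\frac{\alpha_1}{4\pi}\Big(\frac25\Lambda_3+\frac35\Lambda_2\Big), \tag{3.15}$$

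where $\Lambda_3=b\,m_R/(w\,m_R-M^2)$. All three arise at first order in $F$.

### 3.4 Electroweak Symmetry Breaking

The fields $H_U$ and $H_D$ do not couple to the leptoquarks, so they receive no one-loop mass. For $x\ll1$, their leading soft mass comes from running between $M$ and the squark mass.

Let $S=m_{Q_3}^2+m_{U_3}^2$ at the scale $M$, and neglect the much lighter gauginos. The one-loop MSSM equations integrate to

$$\big(\delta m_{H_U}^2,\ \delta m_{U_3}^2,\ \delta m_{Q_3}^2\big)=-\Big(\frac12,\frac13,\frac16\Big)S\,(1-e^{-\eta}), \tag{3.16}$$

where $\eta=\frac{3}{4\pi^2}\int y_t^2\,d\ln E$.

Thus $m_{H_U}^2<0$. If $m_{Q_3}=m_{U_3}$ at $M$, the stop masses squared stay above one third of their initial value for any $\eta$. In practice $\eta\approx0.2$, so they change by less than 15%. The tachyonic-stop problem of the two-generation models does not arise, because the stops receive the same one-loop mass as the other squarks.

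We have $B_\mu=\epsilon F$ and $m_{H_D}^2\simeq0$. One doublet is light, with any chosen $\tan\beta>1$, when

$$\mu^2\simeq\frac{-m_{H_U}^2}{1-\cot^2\beta},\qquad B_\mu\simeq\mu^2\cot\beta . \tag{3.17}$$

The $D$-flat Higgs direction is then stable. Obtaining the observed weak scale requires one tuning.

### 3.5 Flavor Structure

Equations (2.7) and (3.6) give $y_U,y_D,y_E$ in terms of three independent matrices. Leptoquark loops add to the charged lepton masses a term of order $(3h^2x/16\pi^2)\,m_u^*$, where $m_u$ is the up-type mass matrix. This can be absorbed in $y_0$. The relation between lepton and up-quark masses found in Ref. [1] is therefore absent.

For $y_0=0$, the argument of Section 2.3 applies to all orders. The matrices $h_Q,h_U,h_D$, the squark masses and the couplings of the heavy gluons are flavor symmetric up to functions of $y_U$ and $y_D$. The GIM mechanism is then exact in the quark sector.

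The matrix $y_0$ breaks $SU(3)_Q\times SU(3)_U$, but not $SU(3)_D$. It reaches the squarks through the wave functions of the leptons in $h_Q$ and $h_U$. At the scale $m_V$, it splits the eigenvalues of $h_Qh_Q^\dagger$ by a fraction

$$\delta\sim s_V^2\,\frac{y_0^2}{8\pi^2}\ln\frac{M_{\rm UV}}{m_V}.$$

This splitting obeys $16\pi^2\,d\delta/d\ln E=8h_Q^2\,\delta$, so it shrinks toward the infrared. A smaller term of order $y_\tau^2$ is generated along the way.

For the parameters of Section 3.7 we estimate $\delta\lesssim10^{-2}$ at the scale $M$. The right-handed down squarks remain protected by GIM. This removes the strongest kaon-mixing constraint, which involves both chiralities. The remaining meson-mixing bounds [17] allow such a $\delta$ for squarks near 70 TeV.

Lepton flavor has no GIM protection, because leptons and quarks share $G_F$. Its violation is suppressed by the slepton and leptoquark masses. We have not made a detailed study of lepton flavor violation or of electric dipole moments.

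### 3.6 Global Symmetries

Baryon number assigns $1/3$ to $P_C$ and $q$, and $-1/3$ to $\bar P_C,\bar u,\bar d$. Lepton number assigns $1/7$ to $P_Q,P_C$, assigns $-1/7$ to $\bar P_U,\bar P_D,\bar P_C$, and assigns $\mp6/7$ to $P_\ell,\bar P_\ell$. The elementary leptons carry their usual charges.

Neither symmetry has an $SU(7)_H$ anomaly. Equation (3.1) gives the standard charges for the quarks and zero for $\chi$, so both symmetries are unbroken. Leptoquark exchange therefore does not cause proton decay.

The three light neutrinos are massless until small lepton-number violation is added. Apart from the MSSM and the massive doublets $H',\bar H'$, all fields below $M$ are gauge singlets: $T$, $\theta$, $N$ and $\bar N$.

### 3.7 Scales

We now check that the couplings take suitable values. The numbers in this subsection are leading-order estimates.

In the full dual theory,

$$16\pi^2\frac{d\ln\tilde g}{d\ln E}=\tilde g^2,\qquad 16\pi^2\frac{d\ln h}{d\ln E}=23h^2-\frac{16}{3}\tilde g^2 .$$

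The flow approaches $h^2=\frac{19}{69}\tilde g^2$. After the heavy mesons decouple, $23h^2$ is replaced by $10h_Q^2+3h_Z^2+h_T^2$ in the equation for $h_Q$. The fixed ratio $h_Q^2/\tilde g^2$ is then at most $19/30$.

Both $\tilde g^2$ and $h^2$ fall as $1/\ln(\Lambda/M)$, which controls our expansion. For $\ln(\Lambda/M)\approx18$, the loop parameter $3\tilde g^2/16\pi^2$ is about 0.08, and $h_Q$ lies between 1 and 1.7. We expect corrections of a few tens of percent to Eqs. (3.12) and (3.13).

Above $M$, the top coupling obeys

$$16\pi^2\frac{d\ln y_t}{d\ln E}\simeq6y_t^2+h_Q^2+h_U^2-\frac{16}{3}\tilde g^2 .$$

The observed top mass gives $y_t^2(M)\approx0.5$, and the right-hand side is then negative for $\tilde g^2\gtrsim1$. So $y_t$ decreases toward the ultraviolet while $h$ grows. The condition below Eq. (2.7) is satisfied.

The lepton couplings are reduced by a factor of several in running down to $M$. The tau mass requires $s_V^2y_0\approx0.25$, for example $y_0\approx1.3$ and $s_V^2\approx0.2$.

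As an example, take

$$\Lambda\sim10^{15}\ \text{GeV},\qquad M=2\times10^7\ \text{GeV},\qquad x=0.05,\qquad m_R=0.4M,$$

$$\mu'=2\times10^6\ \text{GeV},\qquad \epsilon'=0.07h_T,\qquad h_{Q,U,D}\approx1.2 .$$

The shift of $w/M$ from $H'$ is then below 1%. With signs chosen so that the two bino terms add, the spectrum is:

| Squarks | Sleptons | Higgsinos | Gluino | Wino | Bino |
|---|---|---|---|---|---|
| 70 TeV | 120 TeV | 30 TeV | 2.8 TeV | 1.8 TeV | 0.8 TeV |

Stops of this mass give a 125 GeV Higgs boson for $\tan\beta$ near 4 [18]. The gravitino is the lightest superpartner, with $\sqrt F$ of order $5\times10^6$ GeV.

Above $\Lambda$, the one-loop coefficients of $U(1)_Y$ (in GUT normalization), $SU(2)_W$ and $SU(3)'$ are $23.6$, $23$ and $4$. With the heavy thresholds near $10^{15}$ GeV, we find $\alpha_1^{-1}\approx\alpha_2^{-1}\approx25$ there. The first Landau pole lies above $10^{17}$ GeV.

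The vacuum is metastable, as in Refs. [6, 15, 16]. The nearest supersymmetric vacua lie at $|T|\sim M^2/h_Tm_R$ and $|T|\sim\mu'/\epsilon'$. The estimate $|T|^4/F^2$ for the bounce action exceeds $10^3$ in our example.

For $m_R\ne0$, leptoquark exchange also induces a scalar coupling $QL\bar U\bar E$ with coefficient $h_Qh_U\,x\,m_R^2/M^2\approx10^{-2}$. Along the corresponding flat direction, the effective quartic coupling is $|\lambda_4|\approx2\times10^{-3}$. Any decay that it drives has action at least about $8\pi^2/3|\lambda_4|\sim10^4$.

## 4 Conclusions

We have constructed a calculable model in which the sector that breaks supersymmetry produces all three generations. One dual superpotential gives the rank condition, the quark Yukawa couplings, and the leptoquark couplings that generate the scalar masses. The scalar masses squared are positive and satisfy Eq. (3.13). The four defects of the model of Ref. [1] listed in the introduction are removed.

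Several problems remain. The weak scale is tuned at the level of $10^{-5}$. The preon masses and Higgs mass parameters are inputs. The flavor symmetry and baryon number are imposed, whereas Ref. [1] aimed to make them accidental. The wino mass uses an elementary doublet pair. We make no claim of grand unification, which some models of Ref. [9] accommodate, and we have not studied cosmology.

Many of our ingredients have appeared before. Dynamical top Yukawa couplings were used in Refs. [19, 20], and Ref. [5] observed that such couplings could allow a composite top quark. A dual description of color with nine pairs of Higgs mesons was proposed in Ref. [12]. References [21] construct Seiberg duals of the MSSM, using elementary partners to remove unwanted mesons. In all of these constructions, supersymmetry breaking is supplied separately.

Locking a dual gauge group to a standard model factor in a supersymmetry-breaking vacuum appears in Refs. [15, 22]. References [22, 23] obtain composite Higgs fields from the supersymmetry-breaking sector, without a composite third generation. The recent framework of Ref. [24] combines Higgs compositeness, partial compositeness and supersymmetry breaking at a lower scale, but does not specify the strong dynamics of a realistic model.

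The closest models are those of Refs. [7, 8, 9], from which we take the use of one-loop pseudo-moduli masses as sfermion masses. Our model differs from them in three ways:

1. The quarks are dual quarks rather than mesons.
2. The third generation is composite.
3. Quark flavor violation is controlled by a three-generation GIM mechanism.
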